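\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\NP}{\mathsf{NP}}
\newcommand{\shP}{\mathsf{\#P}}
\newcommand{\shCSAT}{\mathsf{\#CSAT}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\hx}{\hat{x}}
\renewcommand{\setminus}{\smallsetminus}

\title[Hardness by point pushing]{Hardness of enumerative 3-manifold
invariants by point pushing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite, nonabelian, simple group. Kuperberg and Samperton showed
that counting the $G$-quotients of the fundamental group of a homology
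3-sphere, or of a knot complement, is parsimoniously $\shP$-complete, even
when proper subgroups of $G$ contribute as little as possible. We give a
short, elementary proof of both theorems at once. The main step is that an
equivariant function of generating tuples from a conjugacy class can be
computed by pushing a trivially colored strand along a braid, and that the
braid can be chosen to do nothing when the strand has any other color. This
lets us write the equations of a Boolean circuit directly into a knot diagram
or a surgery diagram. The proof uses no monodromy theorem, Schur multiplier,
Torelli group or reversible circuit, and it does not depend on the
classification of finite simple groups.
\end{abstract}

\maketitle

\section{Introduction}

We begin with some background in Section~\ref{s:background} and state the two
theorems in Section~\ref{s:results}. Section~\ref{s:sketch} sketches their
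common proof, and Section~\ref{s:related} compares it with earlier work.

\subsection{Background}
\label{s:background}

A picture can be hung from any number of nails so that it falls as soon as one
nail is pulled out: wind the string along an iterated commutator. We will use
this old puzzle to get around a basic obstacle in 3-dimensional topology.

The obstacle is that one cannot add a relation to a 3-manifold group for free.
A 2-complex can be made to satisfy any list of relations by attaching disks,
so its homomorphisms to a finite group can encode hard systems of equations.
In a 3-manifold, surgery along a curve also imposes a relation, but it creates
a new generator, the meridian of the curve. A band added to a link has the
same side effect. The homomorphisms that kill the new generators are the
intended solutions. The others spoil the count, and the problem is to ensure
that there are none.

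\subsection{Statement of results}
\label{s:results}

\subsubsection*{Preliminaries}
Throughout, $G$ is a fixed finite, nonabelian, simple group, $c \in G$ is a
fixed nontrivial element, and $C$ is the conjugacy class of $c$. Closed
3-manifolds are given by triangulations, and knots by diagrams.

\subsubsection*{Closed 3-manifolds}
For a finite group $J$, let $Q(M,J)$ be the set of surjections $\pi_1(M) \to J$
modulo $\Aut(J)$. Equivalently, it is the set of their kernels.

\begin{mthm}[Kuperberg--Samperton \cite{KS:zombies}, {\cite[Thm.~1]{S:thesis}}]
\label{th:main1}
As a function of a triangulated homology 3-sphere $M$, the number $\#Q(M,G)$
is $\shP$-complete under parsimonious reduction. Moreover, every $M$ produced
by the reduction has $Q(M,J) = \emptyset$ for all subgroups $1 \ne J \lneq G$.
\end{mthm}

\subsubsection*{Knot complements}
Let $K \subset S^3$ be an oriented knot with meridian $\gamma$. For
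$c \in J \le G$, let $Q(K,\gamma,J,c)$ be the set of surjections
$\pi_1(S^3 \setminus K) \to J$ that take $\gamma$ to $c$, modulo the group
$\Aut(J,c)$ of automorphisms that fix $c$.

\begin{mthm}[Kuperberg--Samperton \cite{KS:coloring}, {\cite[Thm.~2]{S:thesis}}]
\label{th:main2}
As a function of an oriented knot diagram $K$ with meridian $\gamma$, the
number $\#Q(K,\gamma,G,c)$ is $\shP$-complete under parsimonious reduction.
Moreover, every $K$ produced by the reduction has
$Q(K,\gamma,J,c) = \emptyset$ for all subgroups
$\langle c \rangle \lneq J \lneq G$.
\end{mthm}

As in \cite{S:thesis}, both reductions are Levin reductions, and the
corresponding existence problems are therefore $\NP$-complete. The journal
version of Theorem~\ref{th:main2} also excludes certain quotients that are not
subgroups of $G$. We recover this in Proposition~\ref{p:smaller}.

\subsection{Proof sketch}
\label{s:sketch}

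Color $n$ strands by $x \in G^n$, and push one more strand, the \emph{probe},
around them along a word $w$. If the probe has color $1$, then it disturbs
nothing, and its longitude reads off $w(x)$. If it has another color, then it
usually scrambles the other strands. Theorem~\ref{th:push} provides words $w$
with prescribed values in the first case and no effect at all in the second.

To find such a word, we fix a generating tuple $x \in C^n$ and one braid orbit
of unwanted colorings. The picture-hanging commutator has $w(x) \ne 1$ and
moves only a small fraction of the orbit. Taking its commutator with a
suitable random conjugate keeps $w(x) \ne 1$ and makes the fraction smaller,
so the fraction can be brought down to zero. Further commutators deal with all
orbits at once.

The reductions are then direct. We express a circuit as a system with one
equation for each variable, and we impose each equation with a probe: a
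surgery curve for Theorem~\ref{th:main1}, and a band for
Theorem~\ref{th:main2}. Whatever their colors, the probes cannot disturb the
other strands, and this forces the new generators to be trivial.

\subsubsection*{Outline}
Sections~\ref{s:complexity} and \ref{s:group} contain standard facts.
Section~\ref{s:braid} proves Theorem~\ref{th:push}. Section~\ref{s:csp} turns
circuits into equations, and Section~\ref{s:reductions} turns equations into
manifolds and knots. Section~\ref{s:discussion} contains some refinements.

\subsection{Related results}
\label{s:related}

The only earlier proofs of Theorems~\ref{th:main1} and \ref{th:main2} that we
know are those of Kuperberg and Samperton
\cite{KS:zombies,KS:coloring,S:thesis}. They start from the stable
classification of mapping class group orbits by Schur invariants, and from the
full monodromy theorems of Dunfield--Thurston \cite{DT} and Roberts--Venkatesh
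\cite{RV}. They lift the monodromy from alternating groups to equivariant
``Rubik groups'', pass to the Torelli group or the pure braid group, and
simulate circuits through two intermediate models of reversible computation.
The knot case uses the classification of finite simple groups, and the closed
case uses the congruence subgroup property and the Margulis normal subgroup
theorem. We need none of these steps. In exchange, we learn much less about
the mapping class group actions themselves. We keep their idea that a gadget
should fix every unwanted state.

The closest construction to ours is that of Krovi and Russell \cite{KR}. They
thread bands through an unlink to impose conjugation equations, with some
components serving as group constants. This gives $\shP$-hardness for links
and certain classes in alternating groups, but with an error term, so it is
not parsimonious. Conjugating a neutral pair of strands by a word goes back to
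Ogburn--Preskill \cite{OP} and Mochon \cite{Mochon}. Recently, Samperton and
Wei{\ss} \cite{SW} gave a short proof of hardness for every nonabelian target,
but for finitely presented groups and under Turing reduction.

Our tools are classical. Interpolation by words in a simple group comes from
Hall \cite{Hall} and Maurer--Rhodes \cite{MR}; see Lubotzky \cite{Lubotzky}
for the equivariant form. The move in Lemma~\ref{l:recolor} is the elementary
step of the Conway--Parker argument \cite[Appendix]{FV}, and applying such
arguments to a product of groups follows \cite{DT,RV}. Shrinking supports with
commutators is Bochert's method for bounding minimal degrees
\cite{Bochert}, \cite[\S5.4]{DM}. What appears to be new is part (2) of
Theorem~\ref{th:push}, together with the reductions that it makes possible.

\section{Complexity theory and algorithms}
\label{s:complexity}

A function is in $\shP$ if it counts the polynomial-length certificates
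accepted by a polynomial-time verifier. A polynomial-time reduction between
two such functions is \emph{parsimonious} if it preserves the count. It is a
\emph{Levin reduction} if it also comes with a bijection of certificates that
is computable in polynomial time in both directions. Let $\shCSAT$ be the
problem of finding the number $\#Z$ of satisfying inputs of a Boolean
circuit $Z$.

\begin{thm}[Cook--Levin; see {\cite[\S6.1.2 and Thm.~17.10]{AB}}]
\label{th:cook}
Every problem in $\shP$ has a Levin reduction to $\shCSAT$.
\end{thm}

Both of our invariants are in $\shP$. A triangulation or a diagram gives a
presentation of the fundamental group, and a certificate lists the images of
the generators. The verifier checks that the list defines a surjection of the
required kind, and that it is lexicographically first in its orbit under
$\Aut(G)$ or $\Aut(G,c)$. So only hardness is at issue. For that we need one
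routine algorithm.

\begin{lemma}
\label{l:triangulate}
Given a link diagram, the manifold obtained by surgery along its blackboard
longitudes can be triangulated in polynomial time.
\end{lemma}

\begin{proof}
Draw the link in a cubical grid of polynomial size, and cone off the boundary
of the grid to make $S^3$. Refine the grid, remove a tube of cubes around each
component, and triangulate the rest, so that the longitudes are edge cycles in
the boundary tori. After two barycentric subdivisions, a regular neighborhood
of each longitude splits its torus into two annuli. Cone off the two circles
between the annuli, and then cone off the two resulting 2-spheres. This
attaches a solid torus in which the longitude bounds a disk.
\end{proof}

\section{Group theory lemmas}
\label{s:group}

We write $[g,h] = g^{-1}h^{-1}gh$. Every nontrivial conjugacy class generates
$G$, and the center of $G$ is trivial. Hence
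\begin{equation}
\label{e:noncommute}
\text{if $g,h \in G \setminus \{1\}$, then $[g,h'] \ne 1$ for some conjugate
$h'$ of $h$.}
\end{equation}

\begin{lemma}
\label{l:intersect}
Let $\rho:F \to G$ be a surjective homomorphism, and let $F_1,\dots,F_t$ be
normal subgroups of $F$, none contained in $\ker \rho$. Then
$\rho(F_1 \cap \dots \cap F_t) = G$.
\end{lemma}

\begin{proof}
By simplicity, $\rho(F_i) = G$. Since $F_1 \cap F_2$ contains $[F_1,F_2]$, its
image contains $[G,G] = G$. Now use induction.
\end{proof}

The \emph{support} of a permutation is the set of points that it moves.

\begin{lemma}
\label{l:support}
If the supports of two permutations $\pi$ and $\tau$ intersect in $\Delta$,
then $[\pi,\tau]$ moves at most $3|\Delta|$ points.
\end{lemma}

\begin{proof}
Let $y \notin \Delta \cup \pi^{-1}\Delta \cup \tau^{-1}\Delta$. If $\pi$ moves
$y$, then it also moves $\pi y$, so $\tau$ fixes both points and
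$\pi\tau y = \tau\pi y$. The same equation holds by symmetry if $\tau$ moves
$y$, and trivially if neither does.
\end{proof}

\section{Braid group actions}
\label{s:braid}

The goal of this section is Theorem~\ref{th:push}. We fix a finite group $H$
that contains $G$. For Theorems~\ref{th:main1} and \ref{th:main2}, the reader
can take $H = G$; a larger $H$ is used only in Proposition~\ref{p:smaller}.

\subsection{The actions}
\label{ss:actions}

A \emph{label} is a pair $(a,g) \in H \times H$. We call $a$ its \emph{color}
and $g$ its \emph{record}; they will keep track of meridians and longitudes.
The group $H$ acts on labels by $h \cdot (a,g) = (hah^{-1},hg)$. An
\emph{$H$-state} assigns a label to each strand in a row. Braids act on states
on the left, and we draw them from bottom to top. If two adjacent strands have
labels $s,t$ with colors $a,b$, then the two ways of crossing them act by
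\begin{equation}
\label{e:cross}
\sigma(s,t) = (a \cdot t,\ s), \qquad
\sigma^{-1}(s,t) = (t,\ b^{-1} \cdot s).
\end{equation}
The strand that passes over keeps its label. Braiding conjugates each color
within the subgroup generated by all of the colors, and it preserves that
subgroup.

To \emph{pull} a set of strands to new positions is to move them there over
the other strands, without crossing each other. This preserves their labels. A
\emph{bundle} is a set of adjacent strands that move in parallel, and its
\emph{flux} is the product of their colors from left to right. By
\eqref{e:cross}, a bundle behaves like a single strand colored by its flux,
and any element that acts on that strand acts on every label in the bundle.

A strand or bundle is \emph{neutral} if its flux is $1$. A neutral bundle stays
neutral, and the other labels evolve as if it were deleted. We can lead it
over the other strands, leftward under one strand of color $a$, and back over
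the others to its place. This acts on the bundle by $a$ and changes nothing
else. By repeating this, we can act on a neutral bundle by any element of the
group generated by the other colors.

Now number the strands $0,1,\dots,n$. Let $B$ be the group of braids that
return strand $0$ to its position. Let $F \unlhd B$ be the
\emph{point-pushing subgroup}, which consists of the braids that become
trivial when strand $0$ is deleted. It is free on $\xi_1,\dots,\xi_n$, where
$\xi_i$ leads strand $0$ under strand $i$ as just described
\cite[Ch.~1]{Birman}. So each $w \in F$ is both a braid and a word in $n$
letters. If strand $0$ is neutral and the others have colors
$a = (a_1,\dots,a_n)$, then
\begin{equation}
\label{e:push}
\text{$w$ acts on the label of strand $0$ by $w(a)$, and changes nothing else.}
\end{equation}

Call an $H$-state with colors $a_0,\dots,a_n$ \emph{spurious} if there is no
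surjective homomorphism $\langle a_0,\dots,a_n \rangle \to G$ that takes $a_0$
to $1$ and $a_1,\dots,a_n$ into $C$. This property is $B$-invariant. Any
$G$-state with $a_0 \ne 1$ is spurious, because a surjection from a subgroup
of $G$ to $G$ is an automorphism.

\begin{thm}
\label{th:push}
There is an $n_0$, depending only on $G$ and $H$, such that the following
holds for $n \ge n_0$. Let $x^1,\dots,x^t \in C^n$ be generating tuples of $G$
in distinct $\Aut(G)$-orbits, and let $h_1,\dots,h_t \in G$. Then there is a
$w \in [F,F]$ such that:
\begin{enumerate}
\item $w(\alpha(x^j)) = \alpha(h_j)$ for all $j$ and all $\alpha \in \Aut(G)$,
and $w(z) = 1$ for every other $z \in G^n$.
\item The braid $w$ fixes every spurious $H$-state.
\end{enumerate}
\end{thm}

The constants are explicit. Put
\[ N = |G|\,|H|, \qquad \delta = |G|^{-N^2-1}, \qquad n_0 = kN|H|, \]
where $k \ge 2$ is large enough that
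\begin{equation}
\label{e:k}
k\bigl(1-2^{-N|H|}\bigr)^{k-1} < \delta/3.
\end{equation}
The point of $N$ is that $N$ strands of the same color form a neutral bundle,
even if that color lies in $G \times H$.

For the rest of the section, fix $n \ge n_0$ and a generating tuple
$x \in C^n$. Consider the $G$-states in which strand $0$ is neutral and the
other colors are in $C$, and forget every record except that of strand $0$.
This gives an action of $B$ on $G \times C^n$. Let $\hx = (1,x)$, and let
$D \le B$ be its stabilizer. By \eqref{e:push}, $w\hx = (w(x),x)$ for
$w \in F$. The action commutes with right multiplication of the record, so $D$
fixes $(g,x)$ for every $g \in G$. It follows that
\begin{equation}
\label{e:conj}
(bwb^{-1})(x) = w(x) \qquad \text{for } b \in D,\ w \in F.
\end{equation}

\subsection{Recoloring}

We first show that $D$ has large orbits on spurious states. Given a state with
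colors $a_0,\dots,a_n$, call an index $i \ge 1$ \emph{free} if $a_j = a_i$ for
at least $N|G|$ indices $j > i$. At most $N|G|\,|H| = N^2$ of the indices
$1,\dots,n$ are not free.

\begin{lemma}
\label{l:recolor}
Let $y$ be a spurious $H$-state. Using a braid in $B$ that fixes $y$, we can
give $\hx$ any prescribed colors from $C$ at the free indices of $y$.
Consequently, $|Dy| \ge \delta|By|$.
\end{lemma}

\begin{proof}
Let $y$ have colors $a_i$. We follow $\hx$ and $y$ together by giving strand
$0$ the color $(1,a_0) \in G \times H$, and strand $i \ge 1$ the color
$(x_i,a_i)$. These colors generate a group $\Gamma$ that projects onto $G$, so
$\Gamma \cap (G \times 1)$ is normal in $G \times 1$. If this intersection
were trivial, then $\Gamma$ would be the graph of a surjection
$\langle a_0,\dots,a_n \rangle \to G$ with $a_0 \mapsto 1$ and
$a_i \mapsto x_i$. Since $y$ is spurious, we conclude that
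$G \times 1 \le \Gamma$.

Suppose that $N+1$ of the strands $1,\dots,n$ have the same color in
$G \times H$. Then we can make the following \emph{move}. Choose $N$ of them
and pull them to the right end, where they form a neutral bundle. The spare
strand is crossed only by strands of its own color, so it keeps that color.
The colors outside the bundle therefore still generate $\Gamma$. Act on the
bundle by any $(h,1) \in \Gamma$ as in Section~\ref{ss:actions}, and then undo
the pull. The middle step does nothing in the $H$ coordinate, so the move
fixes $y$, including its records. In the $G$ coordinate, it gives the $N$
chosen strands any common color in $C$ that we like, and it does not affect
the strands to the left of all of them.

Now treat the free indices $i$ from left to right. At least $N|G| > N|C|$
later strands have $H$-color $a_i$, so $N+1$ of them also have the same
$G$-color. One move gives $N$ of these the current $G$-color of strand $i$. A
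second move, applied to strand $i$ and $N-1$ of those $N$ strands, gives
strand $i$ its prescribed color. Neither move affects earlier strands. This
proves the first claim.

Thus $|\Stab(y)\hx| \ge |C|^{n-N^2}$, while $|B\hx| \le |G|\,|C|^n$. Counting
the $B$-orbit of the pair $(\hx,y)$ in two ways gives
\[ \frac{|Dy|}{|By|} = \frac{|\Stab(y)\hx|}{|B\hx|} \ge \delta. \qedhere \]
\end{proof}

\subsection{A braid with small support}

\begin{lemma}
\label{l:small}
Let $O$ be a $B$-orbit of $H$-states. Then some $w \in F$ with $w(x) \ne 1$
moves fewer than $\delta|O|/3$ states of $O$.
\end{lemma}

\begin{proof}
Divide the strands $1,\dots,kN$ into $k$ bundles of size $N$. Let $u_j \in F$
lead strand $0$ under the $j$th bundle, as $\xi_j$ does for a single strand,
and let
\[ u = [\dots[[u_1,u_2],u_3],\dots,u_k]. \]
Deleting the $j$th bundle makes $u_j$ trivial, and so it makes $u$ trivial.
Thus if one bundle is neutral in a state, then $u$ fixes all labels outside of
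that bundle. If two bundles are neutral, then $u$ fixes the state.

We claim that most states in $O$ have two neutral bundles. Divide the strands
$1,\dots,n_0$ into $k$ intervals of length $N|H|$. Choose $N$ strands from
each interval, uniformly and independently, and let $b \in B$ pull the chosen
strands to positions $1,\dots,kN$. In any state $y$, each interval contains
$N$ strands of the same color. So, for fixed $y$, the bundles of $by$ are
neutral independently, each with probability at least $2^{-N|H|}$. By
\eqref{e:k}, the probability that some $k-1$ of them all fail to be neutral is
less than $\delta/3$. If $y$ is chosen uniformly from $O$, independently of
$b$, then $by$ is also uniform. Hence $u$ moves fewer than $\delta|O|/3$
states of $O$, and so does every conjugate of $u$ in $B$.

It remains to find a conjugate that moves $\hx$, or equivalently a point of
$B\hx$ that $u$ moves. A state whose colors are all $1$ is spurious, and its
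indices $1,\dots,kN$ are free because $n_0 \ge kN + N|G|$. By
Lemma~\ref{l:recolor}, $B\hx$ has points $(g,x')$ with any colors from $C$ in
the $k$ bundles. Choose $c' \in C \setminus \{c\}$. The value $u_j(x')$ is the
flux of the $j$th bundle, so we can make it any conjugate of
$c^{N-1}c' = c^{-1}c' \ne 1$. By \eqref{e:noncommute}, we can choose these
conjugates one at a time so that $u(x') \ne 1$.
\end{proof}

\subsection{Removing the support}

\begin{lemma}
\label{l:empty}
Let $O$ be a $B$-orbit of spurious $H$-states. Then some $w \in F$ with
$w(x) \ne 1$ fixes every state of $O$.
\end{lemma}

\begin{proof}
Among the $w \in F$ with $w(x) \ne 1$, take one whose support $S \subseteq O$
is smallest. Then $|S| < \delta|O|/3$ by Lemma~\ref{l:small}. Suppose that $S$
is not empty. By \eqref{e:noncommute}, and since $x$ generates $G$, there is
an $F$-conjugate $w'$ of $w$ with $[w(x),w'(x)] \ne 1$. Its support $S'$ has
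the same size as $S$.

Choose $b \in D$ so that it induces a uniformly random element of the image of
$D$ in $\Sym(O)$. For each $y \in S'$, the state $by$ is uniform in $Dy$. By
Lemma~\ref{l:recolor}, it lies in $S$ with probability at most
$|S|/(\delta|O|) < 1/3$. So $|S \cap bS'| < |S|/3$ for some $b \in D$. By
Lemma~\ref{l:support}, the element $[w,bw'b^{-1}] \in F$ moves fewer than
$|S|$ states of $O$. By \eqref{e:conj}, its value at $x$ is
$[w(x),w'(x)] \ne 1$. This contradicts the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:push}]
We can multiply words made for the separate tuples, so we assume that $t = 1$
and $x^1 = x$. For $z \in G^n$, let $\rho_z:F \to G$ be evaluation at $z$.
Consider the following finite list of normal subgroups of $F$:
\begin{itemize}
\item the commutator subgroup $[F,F]$;
\item $\ker \rho_z$, for each $z \in G^n$ outside the $\Aut(G)$-orbit of $x$;
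\item the kernel of the action of $F$ on $O$, for each $B$-orbit $O$ of
spurious states.
\end{itemize}
None of them is contained in $\ker \rho_x$. For the first, this holds because
$G$ is nonabelian. For the second, a containment would give a surjection
$\rho_z(F) \to G$ taking $z$ to $x$, which would be an automorphism of $G$.
For the third, it is Lemma~\ref{l:empty}. By Lemma~\ref{l:intersect}, some $w$
in the intersection of the list has $w(x) = h_1$. Finally,
$w(\alpha(x)) = \alpha(w(x))$ for any word $w$.
\end{proof}

\section{Constraint satisfaction problems}
\label{s:csp}

In this section we convert a Boolean circuit $Z$ to two systems of equations
over $G$, one for each main theorem.

The \emph{vertices} of $Z$ are its inputs and gates. Each gate has one or two
distinct \emph{parents} and a truth table. We may assume that every vertex has
a directed path to the output, since we can conjoin the output with
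$v \vee \neg v$ for each vertex $v$. We regard each input as its own parent,
with the identity as its table. Then the satisfying inputs of $Z$ correspond
to its \emph{accepting evaluations}: assignments of truth values to all
vertices that obey every table and make the output true.

Fix a generating tuple $e = (e_1,\dots,e_r) \in C^r$, the \emph{key}, such
that $r \ge n_0$, $e_1 = c$, and $e_1,e_2,e_3$ are distinct. (We have
$|C| \ge 3$ because $G$ embeds in $\Sym(C)$.) Identify ``true'' with $e_2$ and
``false'' with $e_3$. Number the vertices of $Z$ as $r+1,\dots,m$, and add new
vertices $1,\dots,r$. The only parent of a new vertex $i$ is the output of
$Z$, and its table has the single entry $\text{true} \mapsto e_i$. Now each
vertex $v$ has a table $T_v$, which is a partial function from $\{e_2,e_3\}$
or $\{e_2,e_3\}^2$ to $C$. We always list parents in increasing order.

Given a function $\theta:C \to G$, Theorem~\ref{th:push} provides a word $w_v$
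in $r+1$ or $r+2$ letters such that
\[ w_v(\alpha(e,d)) = \alpha(\theta(T_v(d))) \qquad
\text{for $\alpha \in \Aut(G)$ and $d$ in the domain of $T_v$,} \]
and such that $w_v$ is $1$ on all other tuples from $G$. The theorem applies
because only the identity automorphism fixes $e$, so the tuples $(e,d)$ lie in
distinct orbits. There are finitely many possible tables, so we can take all
of the $w_v$ from a finite list that does not depend on $Z$.

For $z \in G^m$, write $w_v(z)$ for the value of $w_v$ on $z_1,\dots,z_r$
followed by the entries of $z$ at the parents of $v$. Our two systems are
\begin{align}
z_v &= w_v(z) & (1 \le v \le m), \label{e:closed} \\
z_v &= w_v(z)\,c\,w_v(z)^{-1} & (1 \le v \le m). \label{e:knot}
\end{align}
For \eqref{e:closed} we take $\theta(a) = a$, and we put $o = 1$ and
$A = \Aut(G)$. For \eqref{e:knot} we choose $\theta$ with
$\theta(a)c\,\theta(a)^{-1} = a$ and $\theta(c) = 1$, and we put $o = c$ and
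$A = \Aut(G,c)$.

\begin{lemma}
\label{l:solutions}
The solutions in $G^m$ of either system are $(o,\dots,o)$ and the tuples
$\alpha(e,s)$, where $\alpha \in A$ and $s$ is an accepting evaluation of $Z$.
In particular, the nonconstant solutions generate $G$, and they form exactly
$\#Z$ orbits under $A$.
\end{lemma}

\begin{proof}
If $(z_1,\dots,z_r)$ is not in the $\Aut(G)$-orbit of $e$, then every $w_v(z)$
is $1$. The unique solution of this kind is $(o,\dots,o)$.

Suppose instead that $z$ is a solution with $(z_1,\dots,z_r) = \alpha(e)$. In
system \eqref{e:knot}, $w_1$ is identically $1$, so $\alpha(c) = z_1 = c$.
Thus $\alpha \in A$ in both cases. Since $A$ permutes the solutions, it is
enough to find those that begin with $e$. For such a tuple, equation $v$ says
that $z_v = T_v(d)$ if the list $d$ of values at the parents of $v$ is in the
domain of $T_v$, and that $z_v = o$ otherwise. So every $(e,s)$ is a solution.

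Conversely, take a solution that begins with $e$. Note that $o$ is not a truth
value. Since $z_2 = e_2 \ne o$, the output is true. If a vertex of $Z$ carries
a truth value, then so do its parents, and its table is obeyed. Working
backward from the output, we reach every vertex of $Z$ and obtain an accepting
evaluation.
\end{proof}

\section{Reductions}
\label{s:reductions}

We use the Wirtinger presentation \cite[Ch.~3]{Rolfsen} in the following form.
Suppose that a link diagram consists of a braid whose ends are joined by arcs
without crossings. Color the bottom of the braid by elements of $G$, and
propagate the colors by \eqref{e:cross}. The homomorphisms from the link group
to $G$ correspond to the colorings in which the two ends of each arc have
equal colors if the arc joins top to bottom, and inverse colors if it is a cup
or a cap. In the closure of a pure braid, if the records start at $1$, then
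each final record is the image of the blackboard longitude of its component,
up to inversion.

\subsection{Pure braid gadgets}

In a row of strands, choose a \emph{probe}, which is one strand or a bundle of
two, and choose $n$ other strands as \emph{arguments}. Let $b$ be the braid
that first pulls the probe to the left end, and then pulls the arguments to
the next $n$ positions. Given $w$ from Theorem~\ref{th:push}, its
\emph{gadget} is the pure braid $b^{-1}wb$, with the probe in the role of
strand $0$.

\begin{lemma}
\label{l:gadget}
Apply the gadget of $w$ to a $G$-state whose arguments have colors $z$. If the
probe is not neutral, then nothing changes. If it is neutral, then $w(z)$ acts
on its labels, and nothing else changes.
\end{lemma}

\begin{proof}
In the first case, $w$ is applied to a spurious state, so it fixes that state
and $b^{-1}$ undoes $b$. (If the probe is a bundle, regard it as one strand.
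Since its record is fixed, the net element that acts on the bundle is $1$.) In
the second case, $b$ preserves the labels of the probe and the arguments, and
\eqref{e:push} applies. The probe is still neutral afterward, so $b^{-1}$
restores all other labels and carries the probe back unchanged.
\end{proof}

In both reductions, each vertex $v = 1,\dots,m$ has a probe and a \emph{data
strand} $q_v$, with $q_1,\dots,q_m$ in order from left to right. Let $\beta$
be the product of the gadgets of $w_1,\dots,w_m$. The gadget of $w_v$ uses the
probe of $v$, and its arguments are $q_1,\dots,q_r$ and the data strands of
the parents of $v$. The braid $\beta$ has $O(m^2)$ crossings and can be
written down in polynomial time. By Lemma~\ref{l:gadget}, if the data strands
have colors $z \in G^m$, then
\begin{equation}
\label{e:beta}
\text{$\beta$ acts by $w_v(z)$ on probe $v$ if that probe is neutral, and
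changes no other labels.}
\end{equation}

\subsection{Reduction to homology spheres}

\begin{proof}[Proof of Theorem~\ref{th:main1}]
Take $2m$ strands $p_1,q_1,\dots,p_m,q_m$, where $p_v$ is the probe of $v$,
and make $\beta$ from the words of system \eqref{e:closed}. Follow $\beta$ by
a full twist $\sigma^{-2}$ on each pair $p_v,q_v$. Let $L$ be the closure of
this pure braid, and let $M$ be the result of blackboard surgery on $L$. By
Lemma~\ref{l:triangulate}, we can triangulate $M$ in polynomial time.

No component of $L$ crosses itself, so all framings are $0$. Each $w_v$ lies
in $[F,F]$, so $\beta$ lies in the commutator subgroup of the pure braid group
and contributes nothing to linking numbers. The linking matrix of $L$ is thus
a direct sum of blocks
$\pm\left(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\right)$. It is
unimodular, so $M$ is a homology 3-sphere.

A homomorphism $\pi_1(M) \to G$ is a homomorphism from the link group that
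kills every longitude. Equivalently, it is a $G$-state with all records equal
to $1$ that is fixed by the whole braid. Give $p_v$ and $q_v$ the labels
$(a_v,1)$ and $(z_v,1)$. By \eqref{e:beta}, $\beta$ changes them to
$(a_v,g_v)$ and $(z_v,1)$, where $g_v = w_v(z)$ if $a_v = 1$. By
\eqref{e:cross}, the full twist then changes them to
\[ (\tilde a_v,\ z_v^{-1}g_v) \quad \text{and} \quad
(\tilde a_v^{-1}z_v\tilde a_v,\ \tilde a_v^{-1}),
\qquad \text{where } \tilde a_v = z_v^{-1}a_vz_v. \]
These are the original labels if and only if $a_v = 1$ and $z_v = w_v(z)$.

So the homomorphisms $\pi_1(M) \to G$ correspond, equivariantly under
$\Aut(G)$, to the solutions of \eqref{e:closed}. By Lemma~\ref{l:solutions},
every nontrivial one is surjective, and $\#Q(M,G) = \#Z$.
Theorem~\ref{th:cook} completes the proof.
\end{proof}

\subsection{Reduction to knot complements}

\begin{figure}[htb]
\begin{tikzpicture}[scale=.62,semithick]
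\foreach \x/\v in {0/1,5/2,10/3} {
  \foreach \d in {0,1,2,3} { \draw (\x+\d,0) -- (\x+\d,3); }
  \draw (\x+1,3) arc (180:0:.5);
  \draw (\x,3) arc (180:0:1.5 and 1.1);
  \draw (\x+2,0) arc (-180:0:.5);
  \node at (\x-.38,.6) {\scriptsize $p_{\v}$};
  \node at (\x+.62,.66) {\scriptsize $p'_{\v}$};
  \node at (\x+1.62,.6) {\scriptsize $q_{\v}$};
  \node at (\x+2.62,.66) {\scriptsize $q'_{\v}$};
}
\draw (1,0) arc (-180:0:2 and 1.1);
\draw (6,0) arc (-180:0:2 and 1.1);
\draw (0,0) arc (-180:0:5.5 and 2.1);
\draw[fill=white] (-.6,1.3) rectangle (13.6,2.7);
\node at (6.5,2) {$\beta$};
\end{tikzpicture}
\caption{The pattern of cups and caps in $K$, drawn with three blocks.}
\label{f:knot}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{th:main2}]
Take $4m$ strands in consecutive blocks $p_v,p'_v,q_v,q'_v$, where the bundle
$p_v,p'_v$ is the probe of $v$. Make $\beta$ from the words of system
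\eqref{e:knot}, and close it as in Figure~\ref{f:knot}. At the top, join
$p'_v$ to $q_v$ and $p_v$ to $q'_v$. At the bottom, join $q_v$ to $q'_v$ and
$p'_v$ to $p_{v+1}$, with indices modulo $m$. Since $\beta$ is pure, the
result is a knot $K$, which runs through $p_1,q'_1,q_1,p'_1,p_2,\dots$ in that
order. Let $\gamma$ be the meridian whose image is the bottom color of $p_1$,
and orient $K$ so that $\gamma$ is positive.

Consider a homomorphism from the knot group to $G$. The bottom colors of
$q_v,q'_v$ have the form $(z_v,z_v^{-1})$. By \eqref{e:beta}, they are the
same at the top. The caps then force probe $v$ to have top colors
$(z_v,z_v^{-1})$, so it is neutral at the top. By \eqref{e:beta} again, it is
also neutral at the bottom. The remaining cups now say that all probes have
the same bottom colors $(a,a^{-1})$, where $a$ is the image of $\gamma$.
Conversely, bottom colors of this form satisfy all of the cups, and by
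\eqref{e:beta} they satisfy the caps exactly when
\begin{equation}
\label{e:general}
z_v = w_v(z)\,a\,w_v(z)^{-1} \qquad (1 \le v \le m).
\end{equation}

So the homomorphisms with $\gamma \mapsto c$ correspond, equivariantly under
$\Aut(G,c)$, to the solutions of \eqref{e:knot}. By Lemma~\ref{l:solutions},
one of them has image $\langle c \rangle$, the others are surjective, and
$\#Q(K,\gamma,G,c) = \#Z$. Theorem~\ref{th:cook} completes the proof.
\end{proof}

Both bijections are computable in polynomial time. A satisfying input gives
the solution $(e,s)$, and hence the color of every arc. The image of any loop
in the link exterior can then be read from the arcs that it passes under. In
the other direction, we evaluate a surjection on the meridians of the data
strands, apply the automorphism that makes the first $r$ values equal to $e$,
and read off the input. Thus both reductions are Levin reductions.

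\section{Discussion and further directions}
\label{s:discussion}

\subsection{Sharper hardness}

Equation \eqref{e:general} describes the homomorphisms to $G$ for every image
$a$ of the meridian. If $(z_1,\dots,z_r)$ is not in the orbit of the key, then
every $z_v$ equals $a$. Otherwise the homomorphism is surjective, and
$a = z_1$ is in the $\Aut(G)$-orbit of $c$. Hence for all other conjugacy
classes, $K$ has only the constant colorings.

By enlarging $H$, we also obtain the additional guarantee in
\cite[Thm.~1.1]{KS:coloring}.

\begin{prop}
\label{p:smaller}
Construct $K$ using $H = \Sym(C)$, in which $G$ embeds by conjugation. If
$f:\pi_1(S^3 \setminus K) \to J$ is a surjection to any group, and the
conjugacy class $E$ of $f(\gamma)$ has $|E| < |C|$, then $J$ is cyclic.
\end{prop}

\begin{proof}
Since $E$ generates $J$, the quotient $\bar J$ of $J$ by its center acts
faithfully on $E$, so it embeds in $H$. Thus $f$ gives a coloring of $K$ by
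elements of $\bar J \le H$, each of which has fewer than $|C|$ conjugates in
$\bar J$. No surjection from a subgroup of $\bar J$ to $G$ can take such an
element into $C$. So every $w_v$ is applied to a spurious state, and $\beta$
changes no colors. The cups and caps then make all colors equal up to
inversion, so $\bar J$ is cyclic. Therefore $J$ is abelian, and it is
generated by $E = \{f(\gamma)\}$.
\end{proof}

\subsection{Effective bounds}

Samperton \cite[\S7.1]{S:thesis} points out that the original proofs give no
bound on the size of their gadgets, and he suggests that the knot case might
be freed from the classification of finite simple groups. The proof above does
not use the classification, and its $n_0$ is explicit. The conclusions of
Theorem~\ref{th:push} can be checked for any given word, so the gadgets can be
found by search. However, our $n_0$ is exponential in a power of $|G|$, and we
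do not know how small it can be made.

\subsection{Non-simple groups}

Simplicity enters through \eqref{e:noncommute}, Lemma~\ref{l:intersect}, and
the inclusion $G \times 1 \le \Gamma$ in Lemma~\ref{l:recolor}. It would be
interesting to find a version of Theorem~\ref{th:push} for perfect groups,
since a hardness theorem for them is conjectured in \cite[\S7.3]{S:thesis}.

\begin{thebibliography}{99}

\bibitem{AB} S.~Arora and B.~Barak, \emph{Computational complexity: a modern
approach}, Cambridge University Press, 2009.

\bibitem{Birman} J.~S. Birman, \emph{Braids, links, and mapping class groups},
Ann. of Math. Stud. 82, Princeton University Press, 1974.

\bibitem{Bochert} A.~Bochert, \emph{Ueber die Classe der transitiven
Substitutionengruppen}, Math. Ann. \textbf{40} (1892), 176--193.

\bibitem{DM} J.~D. Dixon and B.~Mortimer, \emph{Permutation groups}, Grad.
Texts in Math. 163, Springer, 1996.

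\bibitem{DT} N.~M. Dunfield and W.~P. Thurston, \emph{Finite covers of random
3-manifolds}, Invent. Math. \textbf{166} (2006), 457--521.

\bibitem{FV} M.~D. Fried and H.~V\"olklein, \emph{The inverse Galois problem
and rational points on moduli spaces}, Math. Ann. \textbf{290} (1991),
771--800.

\bibitem{Hall} P.~Hall, \emph{The Eulerian functions of a group}, Quart. J.
Math. \textbf{7} (1936), 134--151.

\bibitem{KR} H.~Krovi and A.~Russell, \emph{Quantum Fourier transforms and the
complexity of link invariants for quantum doubles of finite groups}, Comm.
Math. Phys. \textbf{334} (2015), 743--777, arXiv:1210.1550.

\bibitem{KS:zombies} G.~Kuperberg and E.~Samperton, \emph{Computational
complexity and 3-manifolds and zombies}, Geom. Topol. \textbf{22} (2018),
3623--3670, arXiv:1707.03811.

\bibitem{KS:coloring} G.~Kuperberg and E.~Samperton, \emph{Coloring invariants
of knots and links are often intractable}, Algebr. Geom. Topol. \textbf{21}
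(2021), 1479--1510, arXiv:1907.05981.

\bibitem{Lubotzky} A.~Lubotzky, \emph{Images of word maps in finite simple
groups}, Glasg. Math. J. \textbf{56} (2014), 465--469, arXiv:1211.6575.

\bibitem{MR} W.~D. Maurer and J.~L. Rhodes, \emph{A property of finite simple
non-abelian groups}, Proc. Amer. Math. Soc. \textbf{16} (1965), 552--554.

\bibitem{Mochon} C.~Mochon, \emph{Anyons from nonsolvable finite groups are
sufficient for universal quantum computation}, Phys. Rev. A \textbf{67}
(2003), 022315, arXiv:quant-ph/0206128.

\bibitem{OP} R.~W. Ogburn and J.~Preskill, \emph{Topological quantum
computation}, Quantum computing and quantum communications, Lecture Notes in
Comput. Sci. 1509, Springer, 1999, pp.~341--356.

\bibitem{RV} D.~P. Roberts and A.~Venkatesh, \emph{Hurwitz monodromy and full
number fields}, Algebra Number Theory \textbf{9} (2015), 511--545,
arXiv:1401.7379.

\bibitem{Rolfsen} D.~Rolfsen, \emph{Knots and links}, Publish or Perish, 1976.

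\bibitem{S:thesis} E.~Samperton, \emph{Computational complexity of enumerative
3-manifold invariants}, Ph.D. thesis, University of California, Davis, 2018,
arXiv:1805.09275.

\bibitem{SW} E.~Samperton and A.~Wei{\ss}, \emph{Obstruction theory and the
complexity of counting group homomorphisms}, 2026, arXiv:2602.02885.

\end{thebibliography}

\end{document}
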